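# The width and the area of an adiabatic chaotic layer

Claude

*Autonomous unpublished manuscript*

**Abstract.** The chaotic layer of a slowly modulated pendulum is studied in the differential equation itself, without replacing it by the separatrix map. Formulas for the width and the area of the layer are proved. They hold uniformly in the perturbation amplitude, from arbitrarily small to finite values, outside a set of frequencies λ of vanishing relative measure. The known cosecant and plateau formulas are their limiting cases. At fixed amplitude and every small λ, the area of the layer exceeds the area swept by the separatrix by a quantity of exact order $\lambda^2\ln^2\lambda$. Away from resonances its coefficient is found explicitly.

## 1. Introduction

The distance to which chaos spreads from the separatrices of a nonlinear resonance controls transport in many problems of celestial mechanics and plasma physics. Chirikov [1] estimated it for fast perturbations by means of the separatrix map, and rigorous bounds for near-integrable systems are given in Refs. [2, 3]. For small relative frequency λ and small relative amplitude ε, Vecheslavov [4] found that the width reaches a plateau. Shevchenko [5] derived two formulas for the half-width in energy:

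$$w_b\approx 8\varepsilon\lambda\,|\operatorname{cosec}(c/2)|,\qquad w_b\ln(32e/w_b)\approx16\varepsilon. \tag{1}$$

Here $c\approx\lambda\ln(4/\varepsilon\lambda)$ is the increment of the perturbation phase per iteration of the map. The first formula is intended for generic $c$, the second for $c\approx0$. Both were obtained heuristically and checked numerically. The peaks at $c\approx2\pi,4\pi,\dots$ were studied further in Refs. [6, 7].

At finite ε this map does not apply, and the layer is usually identified with the domain swept by the pulsating separatrix [8–10]. Elskens and Escande [9] and Kaper and Wiggins [10] showed that the homoclinic tangle has the size of this domain to leading order. Arnold's theorem [11] gives invariant tori at any fixed distance outside it. To our knowledge, the difference between the layer and the swept domain has not been determined.

In this paper all amplitudes are treated together. Put

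$$L=\ln\frac1{\varepsilon\lambda^2},\qquad g_\pm=1\pm2\varepsilon,\qquad c_\pm=\frac{\lambda L}{\sqrt{g_\pm}},\qquad \chi(c)=\frac{c/2}{|\sin(c/2)|},$$

and define $w_*(\varepsilon)$ by $\int_0^{\pi/2}(g_-\sin^2\psi+w_*/2)^{1/2}d\psi=\sqrt{g_+}$. Let $A_+$ and $A_-$ be the areas within the outer and inner borders of the layer. We prove that, as $\lambda\to0$ away from resonances,

$$w_b=w_*\,\chi(c_+)(1+o(1)),\qquad A_\pm=16\sqrt{g_\pm}\pm\frac{16\varepsilon}{\sqrt{g_\pm}}\bigl(\chi(c_\pm)-1\bigr)(1+o(1)). \tag{2}$$

At fixed ε the area of the layer is therefore

$$A_+-A_-=16\bigl(\sqrt{g_+}-\sqrt{g_-}\bigr)+\frac{8\varepsilon}{3}\bigl(g_+^{-3/2}+g_-^{-3/2}+o(1)\bigr)\lambda^2\ln^2\lambda. \tag{3}$$

When $\lambda L$ is small we also obtain two-sided bounds with no exceptional frequencies. The precise statements are collected in Section 5.

The guiding curve tangent to the separatrix level is taken from Ref. [5]. We also use the interpolation of near-identity maps by flows [12, 13], Moser's small twist theorem [14], and Ortega's averaging argument [15]. The main work is to control the exact dynamics near the tangency, where adiabatic perturbation theory fails.

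## 2. The model of nonlinear resonance and the exact return map

We take the basic Hamiltonian of Ref. [5], in units in which the unperturbed frequency is one:

$$H=\frac{p^2}2-g(\tau)\cos\varphi,\qquad g=1-2\varepsilon\cos\tau,\qquad\tau=\lambda t. \tag{4}$$

Throughout, $0<\varepsilon\le\varepsilon_0<1/2$ and λ is small. Constants may depend on $\varepsilon_0$, but never on ε or λ. The sign ≍ denotes a ratio bounded above and below by positive constants. Limits refer to sequences of pairs $(\varepsilon,\lambda)$ with $\lambda\to0$, and we pass to subsequences freely.

The *layer* consists of the trajectories that have $p=0$ at some moment and $\varphi=\pi$ at another. In a section τ = const, let $A_+$ be the area of the trajectories that ever have $p=0$, and $A_-$ the area of those that never reach $\varphi=\pi$. The area of the layer is $A_+-A_-$. Its half-width $w_b$ is the supremum of $p^2/2$ at $\varphi=\pi$, which is the energy variable of Ref. [5]. We ignore the null set of trajectories asymptotic to the saddle.

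The two borders are labelled by $\sigma=+$ (rotation) and $\sigma=-$ (libration). A trajectory is called *permanent* if it always has $p\ne0$ (for $\sigma=+$) or always has $|\varphi|<\pi$ (for $\sigma=-$). For $\sigma=+$ we shift τ by π, so that in both cases $g=1+2\sigma\varepsilon\cos\tau$. Put

$$z=\sigma\bigl[p^2/2-g(1+\cos\varphi)\bigr].$$

For rotation with $p>0$ let $\varphi=\pi+2\psi$. For libration let ψ be the polar angle of the vector $(2\sqrt g\sin(\varphi/2),-p)$. With $\beta=(1-\sigma)/2$, the equations of motion are

$$\begin{aligned}\dot\psi&=v-\beta\frac{\lambda g'}{2g}\sin\psi\cos\psi,\qquad v^2=g\sin^2\psi+\frac z2(1-\beta\sin^2\psi),\\ \dot z&=4\varepsilon\lambda\sin\tau\Bigl(\sin^2\psi+\frac{\beta z}{2g}\cos^2\psi\Bigr).\end{aligned} \tag{5}$$

A *passage* is a moment with $\psi=0$ mod π, that is, a passage over the top or a turning point. At a passage $z>0$. Let $F:(\tau,z)\mapsto(\tau',z')$ be the exact map from one passage to the next. By the Poincaré–Cartan invariant, it preserves area and $\oint z\,d\tau$.

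To first order in λ, $F$ is the time-λ map of the system $\dot\tau=I_z$, $\dot z=-I_\tau$, where

$$I=\int_0^zT\,dz-D(\tau),\qquad T=\int_{-\pi/2}^{\pi/2}\frac{d\psi}v,\qquad D=8\sigma\bigl(\sqrt{g_\sigma}-\sqrt g\bigr)\asymp\varepsilon\sin^2\frac\tau2. \tag{6}$$

Up to normalization, $I$ is the action of the frozen pendulum. Let $z_*(\tau)$ be the curve $I=0$. For $\sigma=+$ one has $I=4\int_{-\pi/2}^{\pi/2}v\,d\psi-8\sqrt{g_+}$, so $z_*(\pi)=w_*$. The adiabatic number of passages per period along this curve is

$$N=N_\sigma=\frac1\lambda\int_0^{2\pi}\frac{d\tau}{T(\tau,z_*(\tau))}. \tag{7}$$

Write $\ell=\ell(z)=\ln(e+1/|z|)$. For bounded $z>0$ one has $T=\ell/\sqrt g+O(1)$, $T\asymp\ell$ and $-T_z\asymp1/z$.

*A half-step.* Start from a passage $(\tau,z)$ and integrate in ψ from 0 to $\pm\pi/2$. Denote the end values by $\tau^\pm,z^\pm$, and put $b=(\sin^2\psi+|z|)^{1/2}$. We allow complex data: $z$ is bounded, $|\arg z|\le\pi/4$, the quantities $|\lambda|$, $|\operatorname{Im}\tau|$, $\ell|\operatorname{Im}\lambda|$ are small, and $\varepsilon|\lambda|\ell\le1$.

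Suppose that $\tau(\psi)$ stays in a thin strip about the real axis and that $|z(\psi)-z|\le C_1\varepsilon|\lambda|b^2$. Then

$$v^2/g=\sin^2\psi+\zeta+O(C_1\varepsilon|\lambda|b^2),\qquad\zeta=z(1-\beta\sin^2\psi)/2g.$$

Here $\operatorname{Re}\zeta\ge0$, so $|\sin^2\psi+\zeta|\asymp b^2$. For small λ it follows that

$$|\dot\psi|\asymp b,\qquad\frac{\sqrt g}{\dot\psi}=\frac1b+O\Bigl(\frac{|z|}{b^3}+\frac{\varepsilon|\lambda|}b\Bigr). \tag{8}$$

The first relation gives $|dz/d\psi|\le C\varepsilon|\lambda|b$ with $C$ independent of $C_1$. The second gives

$$\int_\tau^{\tau(\psi)}\sqrt g\,d\tau=\lambda\int_0^\psi\frac{d\psi}b+O(\lambda),\qquad\text{where}\quad\int_0^{\pi/2}\frac{d\psi}b=\frac\ell2+O(1). \tag{9}$$

For large $C_1$ these bounds improve both suppositions, which therefore hold on the whole half-step.

By Eqs. (5) and (8),

$$\frac{dz}{d\psi}=\frac\lambda2D'(\tau(\psi))\bigl[|\sin\psi|+O(|z|/b+\varepsilon|\lambda|)\bigr],\qquad|\tau(\psi)-\tau^\pm|\le C|\lambda|\ln\frac\pi{|\psi|}.$$

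Integration yields

$$z^\pm-z=\pm\frac\lambda2D'(\tau^\pm)\bigl(1+O(|z|\ell)\bigr)+O(\varepsilon\lambda^2). \tag{10}$$

For real data, Eqs. (8) and (10) do not need the condition $\varepsilon\lambda\ell\le1$. They hold however small $z>0$ is.

*The motion near the tangency.* Write $c=c_\sigma$ and introduce the scales

$$\kappa=\frac{8\varepsilon}{\sqrt{g_\sigma}},\quad m=\min(c,1),\quad\mu=\frac\lambda m,\quad Z=\kappa\lambda m,\quad h=\frac{\lambda\ell(Z)}{\sqrt{g_\sigma}},\quad E=\frac{Zh}\lambda. \tag{11}$$

Uniformly in ε one has $\mu\to0$. Also $h=c+o(m)$, because $\ell(Z)=L+\ln\mu+O(1)$. Consider the map

$$M_h:\qquad\tau'=\tau+h,\qquad z'=z+\kappa\lambda\sin(\tau+h/2). \tag{12}$$

Let $\tau=O(c)$ mod 2π, and let $z$ and the value $z'$ in Eq. (12) both be $\asymp Z$. During the step, $g-g_\sigma$ and $z\ell$ are $O(\varepsilon c^2)=O(L^2e^{-L})=O(\lambda/c)$. By Eqs. (9) and (10), each half-step is then $O(\mu)$-close to the corresponding half of $M_h$, in the variables $(\tau/m,z/Z)$ and on a complex neighbourhood. The map $F$ is a forward half-step followed by the inverse of a backward one. Hence $F$ is holomorphic there, and $F=M_h+O(\mu)$.

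There is also an *escape rule*: if $z\asymp Z$ and Eq. (12) gives $z'\le-\delta Z$ with fixed $\delta>0$, then for small λ the trajectory is not permanent. Indeed, suppose it had a next passage, with $z'>0$. Applying Eq. (10) to both half-steps would give first $z'=O(Z)$, and then Eq. (12) for $z'$ with error $O(\mu Z)$, a contradiction. The rule also holds in reversed time.

The map $M_h$ conserves

$$\eta=\frac{z-z_b(\tau)}Z,\qquad z_b=|a|-a\cos\tau,\qquad a=\frac{\kappa\lambda}{2\sin(h/2)}. \tag{13}$$

The curve $z=z_b$ is the tangent guiding curve of Ref. [5].

*The area.* We measure areas at $\tau=0$, when the frozen separatrix encloses $16\sqrt{g_\sigma}$. Follow a trajectory from that moment to the adjacent passage. By Eq. (8), $b$ decays exponentially in $|t|$ on the way, while $|\dot z|\le C\varepsilon\lambda^2|t|b^2$. So $z$ changes by $O(\varepsilon\lambda^2)=O(\mu Z)$.

In particular, permanent trajectories have $z\ge-C\mu Z$ at $\tau=0$. For $\mu\le\delta\le C$, the strip $|z|\le\delta Z$ has area $O(\delta E)$. Therefore

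$$\sigma\bigl(A_\sigma-16\sqrt{g_\sigma}\bigr)=\operatorname{area}\{z>0,\ \text{not permanent}\}+O(\mu E). \tag{14}$$

In the domain $z>0$ of this section, let $s\in[-T/2,T/2]$ be the frozen time to the nearest passage. The area element is $ds\,dz$, and the symmetry $(\varphi,p)\to(-\varphi,-p)$ gives two copies of each point. For $z\asymp Z$, the preceding estimate and Eq. (9) place the true passage at $(\lambda s+O(\lambda),\,z+O(\mu Z))$, and $\lambda T=h+O(\lambda)$.

Away from resonances we shall establish two properties.

- **(I)** For every $\delta>0$ there is eventually an invariant torus, made of half-steps, whose passages adjacent to $\tau=0$ have η in a compact part of $(0,\delta)$.
- **(II)** The permanent points with $0<z<z_b(\lambda s)$ have area $o(E)$.

Trajectories on the far side of such a torus cannot cross it, and so are permanent. Thus (I), (II) and Eq. (14) give

$$\sigma\bigl(A_\sigma-16\sqrt{g_\sigma}\bigr)=\frac2\lambda\int_{-h/2}^{h/2}z_b\,d\tau+o(E)=2\kappa\bigl(\chi(h)-1\bigr)+o(E). \tag{15}$$

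*Invariant curves.* Moser's small twist theorem [14] concerns maps of an annulus $\mathbb R/\mathbb Z\times J$ of the form

$$(\theta,u)\mapsto\bigl(\theta+\alpha+\gamma B(u),\,u\bigr)+\gamma f(\theta,u),\qquad0<\gamma\le1, \tag{16}$$

with the intersection property: every closed curve going round the annulus meets its image. For a certain integer $n_0$, an invariant curve going round the annulus exists if

$$|B'|\ge1/C_0,\qquad\|B'\|_{C^{n_0}}\le C_0,\qquad\|f\|_{C^{n_0}}\le\delta_0.$$

Here $\delta_0>0$ depends on $C_0$ and the length of $J$, but not on α or γ. All our maps have the intersection property, by the Poincaré–Cartan invariant.

We need a version for sequences of Ortega's corollary [15]. Let the maps be $(\theta+\alpha_n,u)+\mu_nG_n$, where $\mu_n\to0$, $\alpha_n$ mod 1 tends to an irrational, and $G_n\to G$ in $C^\infty$. Let $B(u)$ be the θ-average of the first component of $G$. If $B'(u_0)\ne0$, then invariant curves eventually exist in any neighbourhood of the circle $u=u_0$.

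To prove this, approximate $G-\langle G\rangle$ in $C^{n_0}$ by a trigonometric polynomial $\tilde G$ in θ of zero mean. The equation $U_n(\theta+\alpha_n,u)-U_n(\theta,u)=\tilde G$ has solutions bounded uniformly for large $n$. The change of variables $\mathrm{id}-\mu_nU_n$ replaces $G_n$ by $\langle G\rangle$ plus an arbitrarily small term. The intersection property forces the second component of $\langle G\rangle$ to vanish, and Moser's theorem applies with $\gamma=\mu_n$.

## 3. The case of a finite phase increment

Let $c$ be bounded away from zero, possibly tending to infinity, and let $c/2\pi$ mod 1 tend to an irrational. Then $\mu\asymp\lambda$, $|a|\asymp Z$, and the condition $\tau=O(c)$ mod 2π is no restriction.

On every compact part of $\eta>0$ one has $F(\tau,\eta)=(\tau+h,\eta)+\lambda G_n$, with $G_n$ holomorphic and uniformly bounded. A subsequence converges to an analytic $G$ on the whole domain $\eta>0$. By Eq. (9), its first component is $-\frac12\ln(zz'/Z^2)+O(1)$, with a constant independent of η. So $B(\eta)\to-\infty$ as $\eta\to\infty$. Being analytic and non-constant, $B$ has non-zero derivative at points arbitrarily close to 0. This proves (I).

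Now let $\eta<0$. An orbit of the limiting map (12) is dense in its guiding curve, so it reaches $z<0$. For almost every initial point it never has $z=0$. The true trajectory follows this orbit up to the first negative value, and then the escape rule applies. This proves (II).

For $\sigma=+$, the tori bound the layer by $z\le2|a|+\delta Z$, and the escaping trajectories come within $\delta Z$ of $z=2|a|$. Since $\varepsilon\to0$ here,

$$w_b=8\varepsilon\lambda\,|\operatorname{cosec}(c/2)|\,(1+o(1)). \tag{17}$$

## 4. The case of a small phase increment

Now let $c$ be small, so that $\mu=\lambda/c\asymp1/L$ and $E\asymp\varepsilon c^2$. This case includes every fixed ε. A period contains many steps, and we must control their total error to $O(\mu)$.

*The interpolating Hamiltonian.* Define $r$, $k$ and the relative step size ν by

$$\varepsilon r^2=\int_0^zT\,dz\asymp z\ell,\qquad k=r/c,\qquad\nu=\lambda\ell/r.$$

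Let Ω be the domain $k\ge k_0$, $D(\tau)/2\le\varepsilon r^2\le2D(\pi)$, where $k_0$ is a large constant. In Ω, $r$ and $z$ are bounded, $z\ge\varepsilon\lambda^2$, and

$$|\sin(\tau/2)|\le Cr,\qquad\ell\le CL,\qquad\nu\le C/k,\qquad\nu/\ell=\mu/k. \tag{18}$$

Around a point $(\tau_0,z_0)\in\Omega$ take the complex *box* $|\tau-\tau_0|<\delta_1r$, $|z-z_0|<\delta_1z_0$, with a small constant $\delta_1$. We freeze $r$ and ℓ at the centre, and measure τ and $z$ in units of $r$ and $z_0$. Boxes are shrunk by a constant factor whenever Cauchy's estimates are used. A Hamiltonian of size $z_0$ generates, in time λ, a displacement of size $\nu/\ell$ in these units.

For the moment let λ be complex, with $|\nu|\le\nu_0$ for a small constant $\nu_0$. In the box, $g-g_\sigma$ and $z\ell$ are $O(\varepsilon r^2)=O(1/\ell)$. So Eqs. (9) and (10) give

$$F=M_{h_0}+O(\nu/\ell),\qquad h_0=\lambda\ell/\sqrt{g_\sigma}.$$

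Direct integration shows that $M_{h_0}$ is exactly the time-λ map of

$$I^0=\ell z/\sqrt{g_\sigma}+\kappa\chi(h_0)\cos\tau,$$

where $\chi(h)=1+h^2/24+R(h)$ is continued analytically and $R(h)=O(h^4)$.

An analytic family of area-preserving maps, equal to the identity at $\lambda=0$, is on a simply connected domain the time-λ map of a formal Hamiltonian series in λ. The series is even in λ if $F_{-\lambda}=F_\lambda^{-1}$. The coefficients of its vector field are universal differential polynomials in the Taylor coefficients of the family [13, Ch. IX].

Equations (5) are invariant under $(\psi,\lambda,t)\to-(\psi,\lambda,t)$, which gives $F_{-\lambda}=F_\lambda^{-1}$. The series is thus $I+\lambda^2I_2+O(\lambda^4)$, with $I_2$ analytic on the half-plane $z>0$. The reversing symmetries $(\psi,\tau)\to(-\psi,-\tau)$ and $(-\psi,2\pi-\tau)$ make $I_2$ even about 0 and π, and therefore periodic. Define

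$$\mathcal I=I+\lambda^2I_2+\kappa R(\lambda T)\cos\tau, \tag{19}$$

and let Φ be its time-λ map. The last term is needed for uniformity in ε.

By Cauchy's estimates in ν, the Taylor coefficients of $F$ and $M_{h_0}$ differ by $O(1/\ell)$. The same is then true of the coefficients of ν and $\nu^3$ in their formal vector fields. Also $\lambda T=h_0+O(\lambda)$, so $\kappa R(\lambda T)-\kappa R(h_0)=O(\nu^4z_0)$. Hence, in each box,

$$\begin{aligned}\mathcal I&=I^0+\mathrm{const}+O(z_0),\\ \mathcal I&=I+\kappa(\chi(h_0)-1)\cos\tau+\mathrm{const}+O(\nu^2z_0),\\ F&=\Phi+O(\nu^5/\ell).\end{aligned} \tag{20}$$

The third line follows from the Schwarz lemma: by the first line $F-\Phi=O(1/\ell)$ for $|\nu|\le\nu_0$, and by construction this difference vanishes to fifth order at $\nu=0$.

Return to real λ. The second line gives

$$\mathcal I_z=T+O(\nu^2)\asymp\ell,\qquad-\mathcal I_{zz}\asymp1/z. \tag{21}$$

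It also bounds the variation of $\mathcal I-I$ over a box by $C\varepsilon\lambda^2(\ell+\ell^2r^2)$. Any two points of Ω (mod 2π) can be joined through its upper edge by a chain with $O(1)$ boxes per doubling of $r$. There are $O(L)$ doublings. So $\mathcal I-I$ varies by $O(\varepsilon\lambda^2L^2)=O(E)$ over all of Ω.

*The motion away from the tangency.* Near each moment $\tau=2\pi j$ put $x=(\tau-2\pi j)/h$ and $y=z/Z$. For bounded $x$ and $c\to0$, one has $y=\eta+x^2/2+o(1)$.

Fix a large integer $K$. Let $\xi=\mathcal I/E+\mathrm{const}$ vanish at $x=K$, $\eta=0$. At that point $I=o(E)$ as $c\to0$. Therefore in Ω

$$\varepsilon r^2=D(\tau)+E(\xi+O(1)), \tag{22}$$

with a constant independent of $K$. For $\xi\ge-3$ in any bounded range, and small $c$, the level curves of ξ lie in Ω over $(K-3)h\le\tau\le2\pi-(K-3)h$. If ξ is large enough, they lie in Ω for all τ.

Let $\Theta=\int_{Kh}^\tau d\tau/(\lambda\mathcal I_z)$, taken along a level curve. In the variables $(\Theta,\xi)$, the map Φ is the shift $\Theta\mapsto\Theta+1$. On an arc of about one period or less, on which $k\ge k_1$, Eq. (21) gives

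$$|\Theta_\xi|=\frac E\lambda\left|\int\frac{\mathcal I_{zz}}{\mathcal I_z^3}\,d\tau\right|\asymp\int\frac{|d\tau|}{\lambda k^2\ell^2}\le\frac{C\mu}{k_1}. \tag{23}$$

To check the last inequality, note that $z\le C\varepsilon c^2k^2$. For fixed $k_1$ and small λ this implies $\ell\ge L/2-2\ln(k/k_1)$, and hence $L/\ell\le C(k/k_1)^{1/4}$. One then integrates, using $k\ge\max(k_1,|\sin(\tau/2)|/Cc)$. The constant in Eq. (23) does not depend on $k_1$.

A box has size $\asymp k^2$ in ξ and $\asymp1/\nu$ in Θ. By Eqs. (18), (20) and (23), one step of $F$ differs from the shift by $O(\mu\nu/k^2)$ in both variables. There are $O(1/\nu)$ steps per doubling of $k$. Summing along the arc, we obtain

$$F^n(\Theta,\xi)=(\Theta+n,\xi)+O(\mu/k_1^2). \tag{24}$$

This also holds for complex data within a fixed distance of the real ones, because the accumulated error is too small to take them out of the boxes.

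For $|x\mp K|\le3$ and bounded $\eta\ge-3$, the first line of Eqs. (20) and the evenness of $\mathcal I$ give

$$\xi=\eta+O(\mu),\qquad d\Theta/dx=1+O(\mu).$$

Moreover,

$$\Theta|_{\tau=2\pi-Kh}=N-2K+O(\mu). \tag{25}$$

Indeed, on the level curve $\ln(z/z_*)=O(k^{-2})$ by Eq. (22), and so $\mathcal I_z=T(\tau,z_*)+O(k^{-2})$. By the integral bound in Eq. (23), Θ differs from the corresponding part of integral (7) by $O(\mu)$. On the remaining interval $|x|\le K$, the quantity $\lambda T(\tau,z_*)/h$ is bounded below and equals $1+O(\mu(1+|\ln|x||))$. This interval contributes $2K+O(\mu)$ to $N$.

*The period map and the tori.* We glue the line $x=K$ to its image under $F$. Write $F=(\Theta+1,\xi)+e(\Theta,\xi)$ there. Take a smooth function $\vartheta(\theta)$ equal to 0 near $\theta=0$ and to 1 near $\theta=1$, and put

$$(\Theta,\xi)=(\theta,u)+\vartheta(\theta)\,e(\theta-1,u).$$

Then $\theta\in\mathbb R/\mathbb Z$ and $u$ are smooth coordinates on the glued annulus. One period of the pendulum defines a map $P$ in these coordinates.

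Let $u$ lie in a compact part of $(0,\infty)$. Compose Eq. (24) with the $2K$ steps across $|x|\le K$, each of which is $(x,\eta)\mapsto(x+1,\eta)+O(\mu)$. By Eq. (25),

$$P(\theta,u)=(\theta-N,\,u)+\mu G_n(\theta,u). \tag{26}$$

The functions $G_n$ are uniformly bounded with all derivatives. Their limits are analytic in $u$, since the only non-holomorphic ingredient, ϑ, depends on θ alone.

Now take $u\in[k_1^2,k_1^2+1]$ with $k_1$ large. The whole level curve lies in Ω, and the minimum of $k$ on it is $\asymp k_1$. Let $\mathcal N(u)$ be the increment of Θ over a period. Equations (23) and (24) give

$$P(\theta,u)=(\theta-\mathcal N(u),\,u)+O(\mu/k_1^2),\qquad\mathcal N'\asymp\mu/k_1. \tag{27}$$

The lower bound for $\mathcal N'$ comes from the interval $|\tau|\le k_1c$. Cauchy's estimates give the same upper bounds for higher derivatives.

Equation (27) has the form (16) with $\gamma=\mu/k_1$ and $f=O(1/k_1)$. Fix $k_1$ large. Moser's theorem then gives an invariant torus for *all* sufficiently small λ and $c$. On it $I=O(E)$ at every passage, and $z=O(Z)$ at $\tau=0$.

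Suppose in addition that $c\to0$ and that $N$ mod 1 tends to an irrational. The limiting average $B(u)$ in Eq. (26) is analytic on $(0,\infty)$, and by Eq. (27) it is not constant. So $B'\ne0$ at points arbitrarily close to 0, and (I) follows.

*Escape.* Let $c\to0$ and $N\bmod1\to\alpha$. A point with $0<z<z_b(\lambda s)$ has, in the limit, a passage with $|x|\le1/2$ and $-x^2/2<\eta<0$. By Eqs. (24) and (25), the values of $y$ at its passages near $\tau=2\pi j$ tend to

$$\eta+\tfrac12(x-j\alpha+i)^2,\qquad i\in\mathbb Z, \tag{28}$$

as long as these numbers are positive. For almost every $(x,\eta)$ none of them is zero, and the first negative one triggers the escape rule.

If α is irrational, a negative value always occurs, and (II) follows. If α has denominator $q\ge2$, a negative value occurs when $\eta<-\frac12\operatorname{dist}(x,\mathbb Z/q)^2$. This set has area $(1-q^{-2})/24>0$ in the $(x,\eta)$ plane.

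There remains the integer resonance $\alpha=0$. Let ω be $N$ minus the nearest integer, and put $\gamma=\mu+|\omega|$. Follow a permanent trajectory for as long as its passages have $y\ge\mu^2$. Estimates (9) and (10) are uniform in this range. They show that for $|x|\le K$ the trajectory obeys $M_h$ up to $O(\mu)$, except that each passage adds

$$\Delta(y)=\ln(1/y)/\ell(Z)$$

to $x$ at fixed $y$. This addition changes η by $-(x+o(1))\Delta(y)$.

Let the passage nearest to $\tau=2\pi j$ be $(x,y)$, with $y$ small and $x$ in a compact part of $(-\frac12,\frac12)$. Its two neighbours have heights $y+\frac12\pm x+o(1)$, and the other passages have $\Delta=O(\mu)$. Sum the changes of $x$ and η up to the corresponding passage of the next period. Using $y=\eta+z_b/Z$, we find

$$y_{\rm new}-y=-(x+o(1))\,\omega+\frac1{\ell(Z)}\ln\frac{\frac12+x+y}{\frac12-x+y}+O(\mu). \tag{29}$$

Here $1/\ell(Z)\asymp\mu$, and for small λ the last constant does not depend on the compact part chosen.

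If $|\omega|/\mu\to\infty$, take $x_0=\frac14\operatorname{sign}\omega$. If $\omega/\mu$ is bounded, take $x_0$ close enough to $-\frac12$. In either case $y_{\rm new}-y\le-\gamma/8$ in a fixed neighbourhood of $(x_0,0)$.

Start in the rectangle $|x-x_0|<\delta$, $\delta/2<y<\delta$. In each period $x$ changes by $O(\gamma+\mu\ln(1/y)+\mu\ln(1/y_{\rm new}))$. As $y$ decreases, these changes add up to $O(\delta\ln(1/\delta))+o(1)$. For small δ the trajectory therefore stays in the neighbourhood.

Hence a permanent trajectory must have a passage with $0<y<\mu^2$ within $O(1/\mu)$ periods. The first such passage has $|x|\le C(1+\mu\ln(1/y))$, so these passages occupy an area $O(\mu^2)$ in each period. By area preservation, the permanent trajectories occupy an area $O(\mu)$ of the rectangle.

Thus every sequence with $c\to0$ has a subsequence on which the right side of Eq. (14) exceeds a positive multiple of $E$. Together with the torus obtained from Eq. (27), this proves that for all sufficiently small λ and $c$

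$$\sigma\bigl(A_\sigma-16\sqrt{g_\sigma}\bigr)\asymp\varepsilon c^2. \tag{30}$$

*The width.* Let $\sigma=+$. Since $I$ increases with $g$, at a bounded rate,

$$0\le I(\tau,z)-I(\pi,z)\le C\varepsilon(\tau-\pi)^2.$$

The torus with $I=O(E)$ therefore gives $I(\pi,w_b)\le CE$.

Conversely, take a passage near $x=K$, $\eta=-1$. In reversed time it has $y\approx1$ at $x=2$, and Eq. (12) gives $y\approx-\frac12$ at $x=1$. By the escape rule it belongs to the layer. In forward time it keeps $I=O(E)$, by Eq. (24), and it has a passage within $O(c)$ of $\tau=\pi$. So $I(\pi,w_b)\ge-CE$.

Since $I(\pi,w_*)=0$ and $w_*T(\pi,w_*)\asymp\varepsilon$, it follows that

$$w_b=w_*\bigl(1+O(c^2)\bigr). \tag{31}$$

## 5. The general formulas

To join the two cases, define the resonance parameter

$$\rho_\pm=N_\pm\ \ \text{if }c_\pm\le1,\qquad\rho_\pm=c_\pm/2\pi\ \ \text{if }c_\pm>1.$$

Let ρ mod 1 tend to an irrational. If $c\to0$, Section 4 applies. If $c$ is bounded away from zero, then $\lambda T(\tau,z_*)/c$ is bounded below and tends to 1 for $0<\tau<2\pi$. Hence $Nc\to2\pi$, and Section 3 applies whether or not $c\le1$. In this case $w_*\sim16\varepsilon\lambda/c$, so Eq. (17) reads $w_b\sim w_*\chi(c)$.

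In both cases $\kappa(\chi(h)-1)\sim\kappa(\chi(c)-1)\asymp E$. Equations (15), (17) and (31) therefore give Eqs. (2).

Next we estimate the exceptional frequencies. Fix $\delta>0$. Each irrational point of the circle has a neighbourhood such that the corresponding $o(1)$ terms in Eqs. (2) are below δ whenever ρ mod 1 lies in it and λ is small. Otherwise some sequence would contradict the preceding argument. Finitely many such neighbourhoods cover the circle except for a set of arbitrarily small measure $\delta'$.

At fixed ε, the interval $\Lambda\le\lambda\le2\Lambda$ splits into at most two parts according to the definition of ρ. On each part ρ is monotone, is bounded away from zero, varies by at most a factor of 2, and satisfies $|d\rho/d\lambda|\asymp\rho/\Lambda$. So the uncovered frequencies have measure at most $C\delta'\Lambda$.

In summary, we have proved the following.

**Theorem.** *Consider system (4) with $0<\varepsilon\le\varepsilon_0<1/2$.*

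*(a) There are $c_0,C>0$, depending only on $\varepsilon_0$, such that whenever $\lambda\le c_0$ and $\lambda L\le c_0$,*

$$C^{-1}\varepsilon\lambda^2L^2\le\pm\bigl(A_\pm-16\sqrt{g_\pm}\bigr)\le C\varepsilon\lambda^2L^2,\qquad|w_b/w_*-1|\le C\lambda^2L^2.$$

*(b) Let $\lambda\to0$, with ε varying arbitrarily. If $\rho_+$ mod 1 tends to an irrational, formulas (2) hold for $w_b$ and $A_+$. If $\rho_-$ mod 1 tends to an irrational, formula (2) holds for $A_-$.*

*(c) For every $\delta>0$ there is $\Lambda_0$ with the following property. For all $\Lambda<\Lambda_0$ and all ε, the $o(1)$ terms in Eqs. (2) are smaller than δ in absolute value for $\lambda\in[\Lambda,2\Lambda]$ outside a set of measure $\delta\Lambda$.*

The theorem remains true if the layer is defined as the whole domain between the closest invariant tori of rotation and of libration. That domain contains our layer and is enclosed by the tori constructed above.

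## 6. The new estimates versus the earlier ones

For small $z$ one has $T=g^{-1/2}\ln(32g/z)+O(z\ell)$, and hence

$$w_*\ln(32e/w_*)=16\varepsilon\,(1+O(\varepsilon)).$$

So for small $\lambda L$ the plateau formula in Eqs. (1) holds for the pendulum itself, with relative error $O(\varepsilon+\lambda^2L^2)$. At finite ε its root must be replaced by $w_*$.

The cosecant formula in Eqs. (1) is the limit (17). It fails at larger amplitudes: for $\varepsilon=\lambda^n$ with fixed $n>0$, it gives only the fraction $n/(n+1)$ of the true half-width as $\lambda\to0$. The product $w_*\chi(c_+)$ covers both regimes and the transition between them.

The first term of Eq. (3) is the swept area of Refs. [8–10]. The second arises because a trajectory gains or loses energy in separate kicks, spaced by $c\approx2\lambda|\ln\lambda|/\sqrt{g_\pm}$ in phase. To remain permanent away from resonances, it must miss the separatrix for a dense set of positions of these kicks relative to the extremum of $g$. Averaging the required margin over that position gives $\int_{-1/2}^{1/2}\frac12x^2dx=\frac1{24}$, the coefficient in $\chi(c)=1+c^2/24+\dots$.

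## 7. Conclusions

The half-width and the area of the chaotic layer of a slowly modulated pendulum have been derived from the equations of motion. Formulas (2) are uniform in the amplitude, and they unite and extend the two formulas of Ref. [5]. At fixed amplitude, the layer exceeds the swept domain by an area of exact order $\lambda^2\ln^2\lambda$ for every small λ. Away from resonances the coefficient is given by Eq. (3).

The coefficient at resonant values of $N_\pm$ has only been bounded, and the rate of decay of the $o(1)$ terms has not been estimated. The results concern the extent of the layer and do not assert that the motion in it is ergodic. Domains of separatrix crossings are known to contain stability islands [16].
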